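\documentclass[12pt]{amsart}
\usepackage{amssymb, hyperref}
\title{Sylow $2$-fixed vectors in representations of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partitions, symmetric groups, Sylow branching coefficients, plethysm, binary trees}
\subjclass[2020]{20C30, 05E05, 05E10, 05A17}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\col}[2]{[\,#1\mid #2\,]}
\newcommand{\Sch}{\mathbb S}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\begin{abstract}
  We determine which irreducible representations of the symmetric group $S_n$ have a non-zero vector fixed by a Sylow $2$-subgroup.
  When the Durfee square of the partition has side at least $\frac12\log_2n+100$, the answer is given by a simple halving test.
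  For arbitrary partitions, it can be found in polynomial time.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
Let $P_n$ be a Sylow $2$-subgroup of the symmetric group $S_n$.
For a partition $\lambda$ of $n$, let $Z^\lambda$ be the dimension of the space of $P_n$-fixed vectors in the irreducible complex representation indexed by $\lambda$.
The partitions with $Z^\lambda>0$ index the constituents of the permutation character of $S_n$ on $S_n/P_n$, and hence the simple modules of the associated Hecke algebra.

Macdonald \cite{mac71} counted the irreducible characters of $S_n$ of odd degree, and Ayyer, Prasad and Spallone \cite{aps} showed that they form a tree in Young's graph.
Giannelli, Kleshchev, Navarro and Tiep \cite{gknt} applied this work in matching these characters with the linear characters of $P_n$.
When $n$ is a power of $2$, such a matching is given by restriction \cite{gia}.
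These results led to the study of the restrictions of all irreducible characters of $S_n$ to Sylow subgroups, which has since found applications to arbitrary finite groups \cite{gllv}.

The first question in this subject is when the trivial character occurs.
For odd primes $p$ it was answered by Giannelli and Law \cite{gl18}: for $n>10$ it always occurs, except for $(n-1,1)$ and its conjugate when $n$ is a power of $p$.
For $p=2$ there are many more exceptions, and the question has remained open.
Law and Okitani \cite{lo} proved that $Z^\lambda>0$ for almost all $\lambda$, settled several families of shapes, and found a sequence of necessary inequalities.
Further bounds are the subject of a recent preprint of Vanzi \cite{vanzi}.

In this article we answer the question by means of the following \emph{halving test}.
A \emph{state} is a triple $(n,x,L)$, where $1\leq x\leq n$ and $L$ is a list of partitions of total size $n-x$.
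Empty partitions are dropped from lists.
In the initial state of $\lambda$, $n$ is the size of $\lambda$, $x$ is its number of rows, and $L$ consists of $\lambda$ with its first column removed.

\begin{quote}
  In the state $(n,x,L)$, put $y=\lceil n/2\rceil-x$.
  Let $z_1\geq z_2$ be the lengths of the two longest among all the rows of all the members of $L$ (a missing row has length $0$).
  \begin{enumerate}
  \item If $y<0$, \emph{reject}.
  \item If $z_1-z_2\leq 2y$, \emph{accept}.
  \item Otherwise delete the longest row, conjugate every member of the list, and append the partition $(y)$.
    Call the new list $L^*$, and go to the state $(\lfloor n/2\rfloor,\,z_1-2y,\,L^*)$.
  \end{enumerate}
\end{quote}

The test stops after at most $\log_2n$ steps.
For example, it accepts $(5,2,1)$ and rejects $(3,2,2,1)$:
\begin{gather*}
  (8,3,[(4,1)])\to(4,2,[(1),(1)]),\\
  (8,4,[(2,1,1)])\to(4,2,[(2)])\to(2,2,[\ ]).
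\end{gather*}

We show (Theorem~\ref{theorem:test}) that $Z^\lambda=0$ for every rejected partition, and that $Z^\lambda>0$ for every accepted partition whose Durfee square has side at least $\frac12\log_2n+100$.
This threshold is optimal up to the additive constant, and only $n^{O(\log n)}$ partitions of $n$ fall below it.
For these we do not have a criterion in closed form, but a refinement of the test decides positivity in polynomial time (Theorem~\ref{theorem:poly}).
As applications, we estimate the number of constituents (Theorem~\ref{theorem:count}), and show that for partitions with one long hook the boundary of the region of positivity is a polygon with infinitely many sides (Theorem~\ref{theorem:polygon}).

\section{Preliminary Results}
\label{sec:preliminary}
We use the notation of \cite[Chapter~I]{macbook} for partitions and symmetric functions, except that plethysm is written $f[g]$.
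Thus $\lambda+\mu$ is formed by adding rows, $\lambda\cup\mu$ by merging the lists of rows, and $\omega s_\lambda=s_{\lambda'}$.
The side of the Durfee square of $\lambda$ is denoted by $d(\lambda)$.
If $\sigma$ has at most $x$ rows, we put $\col x\sigma=(1^x)+\sigma$.
We say that $\lambda$ \emph{occurs} in a Schur-positive function $f$ if $\langle f,s_\lambda\rangle>0$.
The letter $\epsilon$ always stands for $0$ or $1$.

Let $F_n=\sum_{|\lambda|=n}Z^\lambda s_\lambda$.
The description of $P_n$ by iterated wreath products gives $F_0=1$ and
\begin{gather}
  \label{eq:bottom}
  F_{2m+\epsilon}=h_1^\epsilon\,F_m[h_2],\\
  \label{eq:top}
  F_{2^{k+1}}=h_2[F_{2^k}],\qquad F_n=F_{2^k}F_{n-2^k}\quad\text{for }2^k\leq n<2^{k+1}.
\end{gather}
Call $\mu$ a \emph{half} of $\lambda$ if $|\lambda|=2|\mu|+\epsilon$ and $\lambda$ occurs in $h_1^\epsilon s_\mu[h_2]$.
By \eqref{eq:bottom},
\begin{equation}
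  \label{eq:half}
  Z^\lambda\geq Z^\mu\quad\text{whenever $\mu$ is a half of $\lambda$.}
\end{equation}

For a vector $u$ of non-negative integers, let $|u|$ be the sum of its entries and $\sort(u)$ its decreasing rearrangement.
\begin{lemma}
  \label{lemma:lr}
  \begin{enumerate}
  \item If $\lambda$ occurs in $s_\mu s_\nu$ and $\tilde\lambda$ occurs in $s_{\tilde\mu}s_{\tilde\nu}$, then $\lambda+\tilde\lambda$ occurs in $s_{\mu+\tilde\mu}s_{\nu+\tilde\nu}$, and $\lambda\cup\tilde\lambda$ occurs in $s_{\mu\cup\tilde\mu}s_{\nu\cup\tilde\nu}$.
  \item For $u,v\in\NN^r$, the partition $\sort(u+v)$ occurs in $s_{\sort(u)}s_{\sort(v)}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first assertion of (1) is the semigroup property of Littlewood--Richardson coefficients \cite{zel}, and the second is its conjugate.
  Part (2), which is also well known, follows by taking the union of the one-row triples $(u_i+v_i)$, $(u_i)$, $(v_i)$.
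\end{proof}
We also use without comment that a partition occurring in $s_\mu s_\nu$ contains $\mu$ and $\nu$.

The next lemma is the source of step (3) of the test.
Its case $y=0$ is a known plethysm identity (see \cite{bcv,lo}).
\begin{lemma}[\sc Main Lemma]
  \label{lemma:main}
  Let $\kappa$ be a partition, and let $y\geq0$ and $w\geq1$.
  Suppose that $\tau$ occurs in $s_{\kappa'}h_y$ and has at most $w$ rows.
  Then $\col w\tau$ is a half of
  \begin{displaymath}
    \col{w+|\kappa|+\epsilon}{(w+2y)\cup\kappa}.
  \end{displaymath}
  In particular, $\nu'$ is a half of $\col{|\nu|+\epsilon}{\nu}$ for every partition $\nu$.
\end{lemma}
\begin{proof}
  By Pieri's rule we may assume that $\epsilon=0$.
  Put $\mu=\col w\tau$.
  We apply the Schur functors $\Sch_\eta$ to super vector spaces.
  They obey the usual rules for direct sums and for composition, and each non-zero $\Sch_\eta(V)$ is an irreducible module for the Lie superalgebra $\mathfrak{gl}(V)$ \cite{br}.

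  Let $V=\CC a\oplus V'$ and $V'=\CC b\oplus U$, where $a$ is odd, $V'$ is even and $\dim U\geq2|\mu|$.
  Let $\mathfrak n_1=\Hom(V',\CC a)$ and $\mathfrak n_2=\Hom(U,\CC b)$, regarded as subspaces of $\mathfrak{gl}(V)$.
  In the symmetric square $S^2V$ we have $a^2=0$.
  So $\mathfrak n_1$ and $\mathfrak n_2$ kill $ab$, and they map the subspace
  \begin{displaymath}
    W=\CC\,ab\oplus\CC\,b^2\oplus aU
  \end{displaymath}
  into $\CC\,ab$.
  They therefore preserve $\Sch_\mu(W)\subset\Sch_\mu(S^2V)$ and raise the degree in $ab$.
  Hence they kill the part of highest degree in $ab$.
  Since $ab$ is odd, this degree is $w$, and this part is isomorphic to $\Sch_\tau(\CC\,b^2\oplus aU)$.
  As $\tau/\kappa'$ is a horizontal strip of size $y$, its component of degree $y$ in $b^2$ contains $\Sch_{\kappa'}(aU)$, which is isomorphic to $\Sch_\kappa(U)$ as a $\mathfrak{gl}(U)$-module.

  Now project to a suitable irreducible summand $\Sch_\eta(V)$ of $\Sch_\mu(S^2V)$.
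  We obtain a partition $\eta$ occurring in $s_\mu[h_2]$, and a copy $M$ of $\Sch_\kappa(U)$ in $\Sch_\eta(V)$.
  The space $M$ is killed by $\mathfrak n_1$ and $\mathfrak n_2$, and has degree $w+|\kappa|$ in $a$ and degree $w+2y$ in $b$.

  Since $M$ generates $\Sch_\eta(V)$ and is killed by $\mathfrak n_1$, the Poincar\'e--Birkhoff--Witt theorem shows that $M$ lies in the part of highest degree in $a$.
  Write $\eta=\col x\sigma$, where $x=\ell(\eta)$.
  That part has degree $x$ and is isomorphic to $\Sch_\sigma(V')$.
  Thus $x=w+|\kappa|$.
  The same argument, applied to $\Sch_\sigma(V')$ and $\mathfrak n_2$, shows that $\sigma_1=w+2y$ and that the other rows of $\sigma$ form $\kappa$.
  This proves the first assertion.

  The second is trivial if $\nu$ is empty.
  Otherwise take $y=0$, $w=\nu_1$ and $\kappa=(\nu_2,\nu_3,\dotsc)$.
\end{proof}

Call a partition $\lambda$ of $n$ \emph{balanced} if it is accepted in its initial state.
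When $\lambda$ has at least two rows, this means that
\begin{displaymath}
  \lambda_1-\lambda_2\leq2\bigl(\lceil n/2\rceil-\ell(\lambda)\bigr).
\end{displaymath}
\begin{lemma}
  \label{lemma:balanced}
  If $\lambda$ is balanced and $d(\lambda)\geq100$, then $Z^\lambda>0$.
\end{lemma}
We postpone the proof to Section~\ref{sec:balanced}.

Some terminology for a run of the test will be useful.
We denote its successive states by $(n_s,x_s,L_s)$, starting from $s=0$, and put
\begin{displaymath}
  y_s=\lceil n_s/2\rceil-x_s,\qquad G_s=\prod_{\pi\in L_s}s_\pi.
\end{displaymath}
The member of $L_s$ that descends from $\lambda$ is the \emph{remnant} (it may have become empty).
The other members are \emph{bars}.
Each bar is a single row or a single column.
Step (3) is only taken when $z_1-2y>z_2$, so every member of $L_s$ has at most $x_s$ rows.

\section{Coloured forests}
\label{sec:forests}
Let $\mathcal T_n$ be the forest with one complete binary tree of height $k$ for each term $2^k$ in the binary expansion of $n$.
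Its automorphism group, acting on the $n$ leaves, is $P_n$.

An \emph{alphabet} is a finite set of letters, each of which is even or odd.
Colour the leaves of $\mathcal T_n$ with letters, and call a subtree odd if it has an odd number of leaves with odd letters.
The colouring is \emph{admissible} if there is no vertex whose two branches are odd and isomorphic as coloured trees.
Colourings are always counted up to isomorphism.
\begin{lemma}
  \label{lemma:mackey}
  The number of admissible colourings of $\mathcal T_n$ in which each letter $v$ is used $r_v$ times is
  \begin{displaymath}
    \Bigl\langle F_n,\ \prod_{v\text{ even}}h_{r_v}\prod_{v\text{ odd}}e_{r_v}\Bigr\rangle.
  \end{displaymath}
\end{lemma}
\begin{proof}
  By Mackey's formula, the inner product counts the $P_n$-orbits of such colourings whose stabilizers act by even permutations on the leaves with odd letters.
  The stabilizer is generated by involutions that exchange two isomorphic branches at a vertex.
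  Such an involution acts by an odd permutation exactly when these branches are odd.
\end{proof}

For an alphabet $A$, let $A^{(2)}$ be the alphabet of unordered pairs $uv$ of letters of $A$, excluding $uu$ for odd $u$.
The parity of $uv$ is the sum of the parities of $u$ and $v$.
An admissible colouring of $\mathcal T_{2m+\epsilon}$ by $A$ amounts to an admissible colouring of $\mathcal T_m$ by $A^{(2)}$, together with a letter for the isolated leaf if $\epsilon=1$.
We call this colouring of $\mathcal T_m$ the \emph{contraction}.

Let $J$ be a finite set, and let $\delta_j$, for $j\in J$, be the unit vectors in $\NN^J$.
A \emph{frame} on $A$ is a map $c:A\to\NN^J$ with the following properties.
\begin{enumerate}
\item Exactly one letter $a$, the \emph{apex}, has $c(a)=0$, and this letter is odd.
\item For each $j$, exactly one letter $b_j$ is mapped to a positive multiple of $\delta_j$, and $c(b_j)=\delta_j$.
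\end{enumerate}
\begin{lemma}
  \label{lemma:frame}
  Let $c$ be a frame on $A$, and suppose that $b_i$ is even.
  For $uv\in A^{(2)}$, let $c^*(uv)$ be obtained from $w=c(u)+c(v)$ by replacing $w_i$ with $|w|-1$.
  Then $c^*$ is a frame on $A^{(2)}$.
  Its apex is $ab_i$, and its other distinguished letters are $b_i^*=b_ib_i$ and $b_j^*=ab_j$ for $j\neq i$.
\end{lemma}
\begin{proof}
  As $aa$ is excluded, $w\neq0$, so $c^*$ takes values in $\NN^J$.
  We have $c^*(uv)=0$ if and only if $w=\delta_i$, that is, $uv=ab_i$.
  This letter is odd.
  For $j\neq i$, the vector $c^*(uv)$ is a positive multiple of $\delta_j$ if and only if $w=\delta_j$, that is, $uv=ab_j$.
  Finally, it is a positive multiple of $\delta_i$ if and only if $w=r\delta_i$ with $r\geq2$.
  This forces $u,v\in\{a,b_i\}$, so $uv=b_ib_i$ and $c^*(uv)=\delta_i$.
\end{proof}

\begin{prop}
  \label{prop:upper}
  Suppose that the test for $\lambda$ reaches a state $(n_t,x_t,L_t)$ with $n_t\geq2$.
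  Put $m=\lfloor n_t/2\rfloor$.
  \begin{enumerate}
  \item If $y_t<0$, then $Z^\lambda=0$.
  \item If $y_t=0$, then $Z^\lambda\leq\langle F_m,\omega G_t\rangle$.
  \end{enumerate}
\end{prop}
\begin{proof}
  A step that deletes a row of length $1$ has $z_2=y=0$, and leads to the state $(1,1,[\ ])$.
  So each of the first $t$ steps deletes a row of length at least $2$.
  This is either a row of the remnant or a whole bar.

  Cut $\lambda$ into its first column, the \emph{pieces} deleted from the remnant in these steps, and a remaining partition $\kappa$.
  Let $Q$ be the product of $e_{x_0}$ and one factor $h_z$ or $e_z$ for each piece of length $z$, according as the piece lies in a row or a column of $\lambda$.
  By Pieri's rule $\lambda$ occurs in $Qs_\kappa$, so $Z^\lambda\leq\langle F_{n_0},Qs_\kappa\rangle$.
  Also $G_t=\omega^t(s_\kappa)B$, where $B$ is the contribution of the bars.
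  It is enough to prove that, for every symmetric function $f$ of degree $|\kappa|$,
  \begin{equation}
    \label{eq:facet}
    \langle F_{n_0},Qf\rangle=
    \begin{cases}
      0,&\text{if }y_t<0,\\
      \langle F_m,\ \omega(\omega^t(f)B)\rangle,&\text{if }y_t=0.
    \end{cases}
  \end{equation}
  By linearity we may take $f=h_\gamma$ for a partition $\gamma$.

  Let $J$ index the pieces and the rows of $\gamma$.
  Think of each $j\in J$ as a stick, horizontal or vertical.
  The test acts on these sticks.
  In the step from state $s$ to state $s+1$, the deleted row is a stick $i_s$ that is currently horizontal.
  It is replaced by a horizontal stick of length $y_s\geq0$, and all other sticks change direction.
  Let $D_s\in\NN^J$ be the vector of lengths in state $s$.
  Since $|D_s|=n_s-x_s$, we have
  \begin{equation}
    \label{eq:slack}
    y_s=|D_s|-\lfloor n_s/2\rfloor.
  \end{equation}
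  So $D_{s+1}=\theta_s(D_s)$, where $\theta_s$ replaces coordinate $i_s$ of a vector $w$ with $|w|-n_{s+1}$.
  The map $\theta_s$ is injective and preserves the coordinatewise order.

  Let $A_0$ consist of an odd letter $a$ and letters $b_j$ for $j\in J$, with $b_j$ even when stick $j$ is initially horizontal, and odd otherwise.
  Give it the obvious frame.
  Applying Lemma~\ref{lemma:frame} with $i=i_0,i_1,\dotsc$ gives frames $c_s$ on the alphabets $A_s$, where $A_{s+1}=A_s^{(2)}$.
  The lemma applies at each step because, by induction, the $j$th distinguished letter of $A_s$ is even exactly when stick $j$ is horizontal in state $s$.

  By Lemma~\ref{lemma:mackey}, the left side of \eqref{eq:facet} counts admissible colourings of $\mathcal T_{n_0}$ by $A_0$ in which the letters $b_j$ have multiplicities $D_0$.
  Take one, and let $C_s$ be the sum of $c_s$ over the leaves of its $s$th contraction.
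  Let $w_s$ be the value of $c_s$ on the isolated leaf, or $0$ if $n_s$ is even.
  Then $C_0=D_0$ and $C_{s+1}=\theta_s(C_s-w_s)$.
  Hence $C_t-w_t\leq D_t$, with equality only if $w_0=\dotsb=w_t=0$.

  In the $t$th contraction, none of the $m$ pairs of sibling leaves carries the apex twice.
  Therefore
  \begin{displaymath}
    m\leq|C_t-w_t|\leq|D_t|=m+y_t,
  \end{displaymath}
  by \eqref{eq:slack}.
  If $y_t<0$, there is no such colouring.

  If $y_t=0$, equality holds throughout.
  So every isolated leaf, up to the $t$th contraction, carries the apex of its alphabet.
  Moreover, the next contraction uses only the letters $ab_j$, where $a$ and $b_j$ now refer to $A_t$, and it uses them with multiplicities $D_t$.
  Conversely, take an admissible colouring of $\mathcal T_m$ with these letters and multiplicities, and undo the contractions, giving every isolated leaf the apex.
  Then $C_t=D_t$, so $C_0=D_0$ by injectivity.
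  Thus the two sets of colourings are in bijection.
  Since $ab_j$ and $b_j$ have opposite parities, Lemma~\ref{lemma:mackey} gives \eqref{eq:facet}.
\end{proof}

\section{The constituents}
\label{sec:constituents}
\begin{prop}
  \label{prop:lift}
  Suppose that the test for $\lambda$ reaches the state $(n_t,x_t,L_t)$.
  If $\tau$ occurs in $G_t$ and has at most $x_t$ rows, then $Z^\lambda\geq Z^{\col{x_t}\tau}$.
\end{prop}
\begin{proof}
  We use induction on $t$.
  For $t=0$ we have $\col{x_0}\tau=\lambda$.

  Let $t>0$, and put $y=y_{t-1}$ and $z=x_t+2y$.
  Let $G^-$ be the product of the Schur functions of the members of $L_{t-1}$ after the deletion of the row of length $z$.
  Then $G_t=\omega(G^-)h_y$.
  So there is a partition $\kappa$ occurring in $G^-$ such that $\tau$ occurs in $s_{\kappa'}h_y$.
  By Lemma~\ref{lemma:lr}(1), the partition $\sigma=(z)\cup\kappa$ occurs in $G_{t-1}$.

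  Write $n_{t-1}=2n_t+\epsilon$.
  Since $n_t=x_t+|\kappa|+y$, we have
  \begin{displaymath}
    x_{t-1}=n_t+\epsilon-y=x_t+|\kappa|+\epsilon.
  \end{displaymath}
  In particular $\sigma$ has at most $x_{t-1}$ rows.
  By Lemma~\ref{lemma:main}, $\col{x_t}\tau$ is a half of $\col{x_{t-1}}\sigma$.
  Now apply \eqref{eq:half} and the induction hypothesis.
\end{proof}

\begin{prop}
  \label{prop:accept}
  Suppose that $\lambda$ is accepted in the state $(n,x,L)$.
  If the remnant has a Durfee square of side at least $100$, or if there are at least $10^6$ bars, then $Z^\lambda>0$.
\end{prop}
\begin{proof}
  Distribute the rows of the members of $L$ among $x$ bins, never putting two rows of one member in the same bin.
  Since each member has at most $x$ rows, any partial distribution can be completed.
  Let $\sigma$ be the partition formed by the total lengths in the bins.
  By Lemma~\ref{lemma:lr}(2), $\sigma$ occurs in $\prod_{\pi\in L}s_\pi$.
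  By Proposition~\ref{prop:lift}, it suffices to find a distribution with $Z^{\col x\sigma}>0$.

  Suppose first that $x\geq100$.
  If there are $100$ rows of length at least $100$, put one of them in each of the first $100$ bins.
  If not, there are at least $10^6$ bars, and $10^4$ of them have first rows of the same length.
  In that case put $100$ of these first rows in each of the first $100$ bins.
  Then put each remaining row in an empty bin for as long as there is one, and complete the distribution arbitrarily.
  In both cases $d(\sigma)\geq100$.

  We claim that $\col x\sigma$ is balanced.
  Put $y=\lceil n/2\rceil-x$.
  If no bin is empty, then
  \begin{displaymath}
    \sigma_1-\sigma_2\leq|\sigma|-x=n-2x\leq2y.
  \end{displaymath}
  If some bin is empty, then the rows of $\sigma$ are the rows of $L$, except that some equal rows may have been replaced by $100$ longer equal rows.
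  Such a replacement cannot increase the difference between the two longest rows.
  So $\sigma_1-\sigma_2\leq z_1-z_2\leq2y$.
  This proves the claim, and Lemma~\ref{lemma:balanced} applies.

  Now suppose that $x<100$.
  Then there are at least $10^6$ bars.
  In the preceding state $z_2\geq1$, so $x\geq2$.
  Choose a distribution with at least nine rows in each bin.
  Then every part of $\col x\sigma$ is at least $10$, and $n>2^{12}$.
  Lemma~\ref{lemma:fewones} below gives $Z^{\col x\sigma}>0$.
\end{proof}

\begin{theorem}[\sc Halving Test Theorem]
  \label{theorem:test}
  Let $\lambda$ be a partition of $n\geq1$.
  If $\lambda$ is rejected, then $Z^\lambda=0$.
  If $\lambda$ is accepted and $d(\lambda)\geq\frac12\log_2n+100$, then $Z^\lambda>0$.
\end{theorem}
\begin{proof}
  A rejecting state has $n_t\geq2$, so the first assertion is Proposition~\ref{prop:upper}(1).

  Suppose that $\lambda$ is accepted in state $T$.
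  Up to conjugation, the final remnant is obtained from $\lambda$ by removing at most $\lceil T/2\rceil$ rows and at most $\lfloor T/2\rfloor+1$ columns.
  So its Durfee square has side at least $d(\lambda)-T/2-1$.
  Since $T\leq\log_2(n/n_T)$, this is at least $99+\frac12\log_2n_T$.
  In particular $n_T\geq4$, and so the side is at least $100$.
  Now apply Proposition~\ref{prop:accept}.
\end{proof}

\begin{theorem}[\sc Self-similarity]
  \label{theorem:similar}
  Suppose that the test for $\lambda$ reaches a state with $y_t=0$ and $n_t\geq2$.
  Then $Z^\lambda>0$ if and only if $\langle F_{\lfloor n_t/2\rfloor},\omega G_t\rangle>0$.
\end{theorem}
\begin{proof}
  One implication is Proposition~\ref{prop:upper}(2).
  For the other, let $\nu$ occur in $G_t$ with $Z^{\nu'}>0$.
  As $y_t=0$, we have $x_t=|\nu|+\epsilon$.
  So $\nu'$ is a half of $\col{x_t}\nu$ by Lemma~\ref{lemma:main}, and Proposition~\ref{prop:lift} gives $Z^\lambda>0$.
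\end{proof}

For $t=0$ and even $n$, this reduction is due to Law and Okitani \cite{lo}.
It shows that the logarithm in Theorem~\ref{theorem:test} cannot be avoided.
The group $P_8$ has three orbits on $2$-element subsets and three on $3$-element subsets, so $Z^{(5,3)}=0$.
However, $(5,3)$ is accepted.
Define
\begin{displaymath}
  \lambda^{(3)}=(5,3),\qquad\lambda^{(k+1)}=\col{2^k}{(\lambda^{(k)})'}.
\end{displaymath}
Then $\lambda^{(k)}$ is a partition of $2^k$ with $Z^{\lambda^{(k)}}=0$.
It is accepted, since the test for $\lambda^{(k+1)}$ either accepts at once or passes to the initial state of $\lambda^{(k)}$.
Removing the first row and column of $\lambda^{(k+2)}$ leaves $\lambda^{(k)}$, so $d(\lambda^{(k)})\geq k/2$.

\begin{theorem}
  \label{theorem:poly}
  There is an algorithm that, given any partition $\lambda$ of $n$, decides whether $Z^\lambda>0$ in time polynomial in $n$.
\end{theorem}
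\begin{proof}
  Run the test.
  By Theorem~\ref{theorem:test} and Proposition~\ref{prop:accept}, we may assume that it accepts in a state $T$ with fewer than $10^6$ bars, and with a remnant whose Durfee square has side less than $100$.

  Let $t\leq T$ be the largest index with $y_t=0$ and $n_t\geq2$.
  Put $f=\omega G_t$ and $m=\lfloor n_t/2\rfloor$.
  If there is no such index, put $t=0$, $f=s_\lambda$ and $m=n$.
  By Theorem~\ref{theorem:similar}, it suffices to compute $\langle F_m,f\rangle$.

  Each step from a state $s$ with $t<s<T$ creates a bar.
  So such a step never decreases the number of bars, and increases it whenever the remnant is cut.
  It follows that the number of bars in $L_t$, and the Durfee square of its remnant, are bounded by absolute constants.
  Thus $f$ is a product of boundedly many Schur functions with bounded Durfee squares.

  Apply Giambelli's formula, and expand each hook Schur function as an alternating sum of products $h_ie_j$.
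  This writes $f$ as a signed sum of $n^{O(1)}$ products, each with boundedly many factors $h_i$ or $e_j$.
  By Lemma~\ref{lemma:mackey}, it remains to count admissible colourings of $\mathcal T_m$ with given multiplicities, for an alphabet of bounded size.

  Take a variable $q_v$ for each letter $v$.
  The generating polynomials $\Phi_k$ for admissible colourings of the tree of height $k$ satisfy
  \begin{displaymath}
    \Phi_0=\sum_vq_v,\qquad\Phi_{k+1}=\tfrac12\bigl(\Phi_k^2+\widetilde\Phi_k\bigr).
  \end{displaymath}
  Here $\widetilde\Phi_k$ is obtained from $\Phi_k$ by substituting $q_v^2$ for $q_v$ when $v$ is even, and $-q_v^2$ when $v$ is odd.
  The polynomial for $\mathcal T_m$ is a product of some of the $\Phi_k$.
  All these polynomials have boundedly many variables, degree at most $n$, and coefficients with $O(n)$ digits.
  So they can be computed in polynomial time.
\end{proof}

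\section{Enumeration and long hooks}
\label{sec:enumeration}
Let $p(n)$ be the number of partitions of $n$, and recall that $\log p(n)\sim\pi\sqrt{2n/3}$.
\begin{theorem}
  \label{theorem:count}
  The number of partitions $\lambda$ of $n$ with $Z^\lambda>0$ is
  \begin{displaymath}
    p(n)-\sum_{0\leq j<\lfloor n/2\rfloor}p(j)-E_n,\qquad\text{where }\log E_n\sim\pi\sqrt{n/6}.
  \end{displaymath}
\end{theorem}
\begin{proof}
  Removing the first column shows that the sum counts the partitions with more than $\lceil n/2\rceil$ rows.
  These are the ones rejected in the initial state.
  So $E_n$ counts the other partitions with $Z^\lambda=0$.

  By Theorem~\ref{theorem:test}, each of them either has $d(\lambda)=O(\log n)$ or is rejected in a state $t\geq1$.
  Frobenius coordinates show that there are $n^{O(\log n)}$ of the first kind.
  One of the second kind is obtained by attaching $O(\log n)$ rows and columns to a remnant of size at most $n_t-x_t<n/4$.
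  Hence $E_n\leq n^{O(\log n)}p(\lfloor n/4\rfloor)$.

  Now let $m=\lfloor n/2\rfloor$.
  For each partition $\mu$ of $m$ with more than $\lceil m/2\rceil$ rows, Theorem~\ref{theorem:similar} shows that $\col{\lceil n/2\rceil}{\mu'}$ is counted by $E_n$.
  Hence $E_n\geq p(\lfloor n/4\rfloor-1)$.
\end{proof}

\begin{theorem}
  \label{theorem:polygon}
  Let $\lambda$ run through a sequence of partitions of $n\to\infty$ with $\ell(\lambda)=(\beta+o(1))n$ and $\lambda_2+\lambda_2'=o(n)$.
  Suppose that $(\gamma+o(1))n$ cells lie outside the first row and column, where $\gamma>0$.
  Put
  \begin{displaymath}
    \phi(\gamma)=\min_{t=0,1,2,\dotsc}\bigl(t\gamma+2^{-t-1}\bigr).
  \end{displaymath}
  For large $n$, we have $Z^\lambda>0$ if $\beta<\phi(\gamma)$, and $Z^\lambda=0$ if $\beta>\phi(\gamma)$.
\end{theorem}
\begin{proof}
  For fixed $t$, the following holds in state $t$, if it is reached.
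  Once a longest row is removed, the list has size $(\gamma+o(1))n$, and all its rows and columns have length $o(n)$.
  Indeed, this holds for $t=0$, and it is preserved by step (3).
  It gives $z_1-2y_t=x_t-\gamma n+o(n)$, and hence
  \begin{displaymath}
    x_t=(\beta-t\gamma+o(1))n,\qquad y_t=(t\gamma+2^{-t-1}-\beta+o(1))n.
  \end{displaymath}
  Since $x_t>0$, the test stops after a bounded number of steps.

  If $\beta<\phi(\gamma)$, it cannot reject.
  At most $d(\lambda)(\lambda_2+\lambda_2')$ cells lie outside the first row and column, so $d(\lambda)\to\infty$, and Proposition~\ref{prop:accept} applies.

  If $\beta>t\gamma+2^{-t-1}$ for some $t$, then in each state $s<t$ we have
  \begin{displaymath}
    z_1-z_2-2y_s=(\beta-(s+1)\gamma+o(1))n>0.
  \end{displaymath}
  So the test does not accept before state $t$, and it rejects in state $t$ at the latest.
\end{proof}

\section{Proof of Lemma~\ref{lemma:balanced}}
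\label{sec:balanced}
We halve a balanced partition at most three times, until all but a few of its cells lie in the first row.
This section uses only Lemmas~\ref{lemma:lr} and~\ref{lemma:main}.
\begin{lemma}
  \label{lemma:longrow}
  Let $\mu$ be a partition of $n$ that contains $(2,2)$ and has $r$ cells outside its first row.
  If $n\geq2^{r+1}$, then $Z^\mu>0$.
\end{lemma}
\begin{proof}
  Let $k=\lfloor\log_2n\rfloor$, so that $k\geq r+1\geq3$.
  Choose partitions
  \begin{displaymath}
    (2)=\kappa^3\subset\kappa^4\subset\dotsb\subset\kappa^k=(\mu_2,\mu_3,\dotsc),
  \end{displaymath}
  each with at most one cell more than its predecessor.
  Let $\mu^j$ be the partition of $2^j$ obtained by placing a new first row on $\kappa^j$.
  Since $|\kappa^j|\leq j-1$, each $\mu^{j+1}/\mu^j$ is a horizontal strip.

  We have $F_4=s_{(4)}+s_{(2,2)}$.
  If a Schur-positive function $f$ has two distinct constituents, then their product is a summand of $h_2[f]$.
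  So $\mu^3=(6,2)$ occurs in $F_8$, by \eqref{eq:top}.
  If $\mu^j$ occurs in $F_{2^j}$, then for the same reason $s_{\mu^j}h_{2^j}$ is a summand of $F_{2^{j+1}}$, so $\mu^{j+1}$ occurs there.
  Finally $\mu$ occurs in $s_{\mu^k}h_{n-2^k}$, which is a summand of $F_n$.
\end{proof}

Let $\lambda=\col x\sigma$ be a partition of $2m+\epsilon$ with $x$ rows.
A \emph{selection} for $\lambda$ is a vector $u\in\NN^x$ with $u_i\leq\sigma_i$ and $u_i\equiv\sigma_i\pmod2$ for all $i$.
It is \emph{exact} if $|u|=x-\epsilon$.
Every selection satisfies $|u|\equiv x-\epsilon\pmod 2$.
Suppose that $u^-\leq u^+$ are selections with
\begin{equation}
  \label{eq:between}
  |u^-|\leq x\quad\text{and}\quad|u^+|\geq x-\epsilon.
\end{equation}
If we pass from $u^-$ to $u^+$ by adding $2$ to one entry at a time, then we meet an exact selection.
The smallest selection has entries $0$ and $1$, so it always satisfies the first inequality.
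\begin{lemma}
  \label{lemma:selection}
  Let $u$ be an exact selection for $\lambda$, and let $\nu=\sort(u)$.
  Then some half of $\lambda$ is obtained by adding a horizontal strip to $\nu'$.
\end{lemma}
\begin{proof}
  The partition $\rho=\sort(\sigma-u)$ has even parts.
  Write $|\rho|=2y$.
  By Littlewood's formula \cite[Section~I.8, Example~6]{macbook}, $\rho$ occurs in $h_y[h_2]$.
  By Lemma~\ref{lemma:lr}, $\sigma$ occurs in $s_\nu s_\rho$, and hence $\lambda$ occurs in $s_{\col x\nu}s_\rho$.
  By Lemma~\ref{lemma:main}, $\nu'$ is a half of $\col x\nu$.
  So $\lambda$ occurs in $h_1^\epsilon\,(s_{\nu'}h_y)[h_2]$, and the result follows from Pieri's rule.
\end{proof}

\begin{lemma}
  \label{lemma:fewones}
  Let $\lambda$ be a partition of $n\geq2^{12}$ with $\lambda_2\geq10$, and with exactly $g$ parts equal to $1$.
  If $g=0$ or $d(\lambda)\geq g/2+10$, then $Z^\lambda>0$.
\end{lemma}
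\begin{proof}
  We first set aside sixteen cells, to ensure that halving does not lead to a hook.
  The function $h_2[s_{(4)}]\,h_2[s_{(2,2)}]$ is a summand of $s_{(2,2)}[F_4]$, and $(4,4)$ occurs in both of its factors.
  So $(8,8)$ occurs in $s_{(2,2)}[F_4]$.

  Write $\lambda=\alpha+\tau$, where $\alpha$ consists of the first two columns.
  Since $\tau$ contains $(8,8)$, it occurs in $s_{\tilde\tau}s_{(8,8)}$ for some $\tilde\tau$.
  Put $\eta=\alpha+\tilde\tau$.
  By Lemma~\ref{lemma:lr}, $\lambda$ occurs in $s_\eta s_{(8,8)}$.
  The partition $\eta$ has the same first two columns as $\lambda$.
  It is obtained from $\lambda$ by removing sixteen cells, so $d(\eta)\geq d(\lambda)-4$.

  Write $\eta=\col x\sigma$, and let $u^+$ be the largest selection for $\eta$ with entries at most $4$.
  It has $x-g$ positive entries.
  If $g>0$, its first $d(\eta)$ entries are at least $3$, and $2d(\eta)\geq g$.
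  In either case $|u^+|\geq x$.
  By \eqref{eq:between}, there is an exact selection with entries at most $4$.
  By Lemma~\ref{lemma:selection}, $\eta$ has a half $\mu$ with at most five rows.

  As $|\mu|\geq10$, the partition $\mu$ also has an exact selection, and this has sum at most $5$.
  So $\mu$ has a half $\xi$ obtained by adding a horizontal strip to a partition of size at most $5$.
  In particular, $\xi$ has at most five cells outside its first row.

  Let $r$ be the remainder of $n$ modulo $4$.
  Then $\eta$ occurs in $F_r\,s_\xi[F_4]$, and so $\lambda$ occurs in $F_r\,(s_\xi s_{(2,2)})[F_4]$.
  Hence $\lambda$ occurs in $F_r\,s_\zeta[F_4]$ for some $\zeta$ occurring in $s_\xi s_{(2,2)}$.
  This $\zeta$ contains $(2,2)$, has at most nine cells outside its first row, and has size $\lfloor n/4\rfloor\geq2^{10}$.
  So $Z^\zeta>0$ by Lemma~\ref{lemma:longrow}.
  Since $F_n=F_r\,F_{\lfloor n/4\rfloor}[F_4]$ by \eqref{eq:bottom}, we obtain $Z^\lambda>0$.
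\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:balanced}]
  Write $\lambda=\col x\sigma$ and $n=|\lambda|=2m+\epsilon$, and note that $n\geq10^4$.
  Let $g$ be the number of parts equal to $1$.
  If $g\leq180$, then Lemma~\ref{lemma:fewones} applies.
  So assume that $g>180$.

  Let $u^-$ be the smallest selection whose first twelve entries are at least $12$.
  Then $|u^-|\leq x-g+144\leq x$.
  Let $u^+$ be obtained from $\sigma$ by replacing $\sigma_1$ with whichever of $\sigma_2$ and $\sigma_2+1$ has the parity of $\sigma_1$.
  Then $u^+$ is a selection, and $u^-\leq u^+$.
  Since $\lambda$ is balanced,
  \begin{displaymath}
    |u^+|\geq|\sigma|-(\sigma_1-\sigma_2)\geq(n-x)-2(m+\epsilon-x)=x-\epsilon.
  \end{displaymath}

  Pass from $u^-$ to $u^+$, always adding $2$ to a smallest entry among those that have not reached their final value.
  We claim that the two largest entries never differ by more than $2$.
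  This holds at the start, and could only be destroyed by raising an entry $u_i$ that is strictly larger than all the others.
  In that case all the others would have their final values, so one of them would be at least $\sigma_2$.
  But $u_i+2\leq u_i^+\leq\sigma_2+1$, a contradiction.

  By \eqref{eq:between}, we meet an exact selection $u$.
  The partition $\nu=\sort(u)$ satisfies $\nu_1-\nu_2\leq2$ and $d(\nu)\geq12$.
  Let $\mu$ be the half of $\lambda$ given by Lemma~\ref{lemma:selection}.
  Its first two columns differ in length by at most $3$, so it has at most three parts equal to $1$.
  Also $d(\mu)\geq12$ and $|\mu|\geq5000$.
  By Lemma~\ref{lemma:fewones} and \eqref{eq:half}, we have $Z^\lambda\geq Z^\mu>0$.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}
We have made no attempt to optimize the constants.
The exponent in Theorem~\ref{theorem:poly} is enormous, although the test itself is easily run by hand.
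It remains to list the accepted partitions with $Z^\lambda=0$.
For $n=8$ they are $(5,3)$, $(4,3,1)$ and $(3,3,2)$.
By the proof of Theorem~\ref{theorem:poly}, each such partition reduces to a product of boundedly many Schur functions with bounded Durfee squares, so an explicit list may be within reach.

It is also natural to replace the trivial character by the other linear characters of $P_n$, which correspond to the vertices of the tree of \cite{aps}.
For $n=2^k$, this replaces some of the factors $h_2$ in the iterated plethysm $F_n$ by $e_2$.
Lemma~\ref{lemma:mackey} adapts to this setting.
Lemma~\ref{lemma:frame} does not, because it needs a letter that may be paired with itself, so a test for these characters will require a further idea.
For odd primes, much more is known about non-trivial characters of the Sylow subgroup \cite{gl25}.

\end{document}
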